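\documentclass[aps,prd,onecolumn,nofootinbib,floatfix]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\gm}{g_{\max}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{A plasma-independent bound on NED-deformed rotating black holes from the Comisso--Asenjo reconnection process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reconnection-driven energy extraction from the rotating Ghosh--Walia black hole of nonlinear electrodynamics (NED), with spin $a$ and deformation parameter $g$. Requiring the power of a Keplerian current sheet to stay within a fraction $\delta$ of its Kerr value limits $g$, but this limit has been available only numerically, for selected magnetizations $\sigma_0$ and launch angles $\xi$. We prove an exact growth law: at fixed spin, and for every $(\sigma_0,\xi)$, the power divided by $m^2\artanh\sqrt m$ is a nondecreasing function of $g$, where $m$ is an explicit linear function of $g^2$. The result is a spin-resolved bound that contains no plasma parameter and is saturated at both ends of the spin range. It implies $g/M\le\sqrt{\ln(1+\delta)/3}$ whenever the Kerr benchmark is nonzero, that is, $g/M<0.296$ for $\delta=0.3$. The bound persists for mixtures of plasma states and for sheets whose loading and magnetization grow inward. We also obtain the exact extraction domain in the $(a/M,g/M)$ plane, the exact minimum spin for given $(\sigma_0,\xi)$, and a closed-form ceiling on the power.
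\end{abstract}

\maketitle

\section{Introduction}

Horizon-scale imaging has made the geometry of astrophysical black holes (BHs) accessible to measurement \cite{EHT2019,EHT2022}. Tests of the Kerr hypothesis need concrete alternatives, and nonlinear electrodynamics (NED) coupled to general relativity supplies many of them \cite{BornInfeld,ABG}. A simple example is the rotating metric of Ghosh and Walia \cite{GhoshWalia}, which departs from Kerr through one magnetic parameter $g$. The departure is concentrated near the hole, so processes confined to the ergoregion should be sensitive to it.

The extraction of rotational energy is such a process. The mechanism of Penrose \cite{Penrose} needs fragments with relative speeds above half the speed of light \cite{BPT,Wald}, which has directed attention to magnetic channels \cite{BZ}. Koide and Arai \cite{KoideArai} proposed that relativistic reconnection can provide these speeds. Comisso and Asenjo (CA) \cite{CA} developed the idea into a quantitative model, governed by the upstream magnetization $\sigma_0$ and the launch angle $\xi$. For Keplerian plasma in Kerr they found the threshold $\sigma_0>1/3$ at extremality, and noted that the ergoregion contains circular orbits only for $a/M>1/\sqrt2$. Later work has treated plunging plasma \cite{Chen,Shen}, magnetized tori \cite{Camilloni}, the role of the magnetosphere \cite{Wan1,BenAchour,Wan2}, and the escape of the ejecta \cite{YuChih}.

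Figliolia, Lambiase, \"Ovg\"un and Pantig \cite{FLOP} turned the CA process into a test of the Ghosh--Walia metric. They integrated the power over an equatorial sheet and defined $g_\delta(a\mid\sigma_0,\xi)$ as the largest deformation that keeps it within a fraction $\delta$ of the Kerr value. This complements their shadow ceiling $g/M\lesssim1.26$. Their bound comes from numerical scans at a few values of $(\sigma_0,\xi)$, two quantities that are poorly known in real sources. They did not establish that the discrepancy is monotonic in $g$, and they listed a closed estimate of $g_\delta$ among the remaining problems. Xu, He, Jiang and Lan \cite{Xu} have since studied circular and plunging plasma in the same metric numerically. At the values they sampled, the charge raises the peak power and slightly lowers the minimum spin. To our knowledge, no bound valid for all plasma states is known.

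In this work we derive such a bound, for the model of Ref.~\cite{FLOP} and with no expansion in $g$, $a$ or $1/\sigma_0$. The integrand of the power splits into a plasma factor and a geometric factor. We map the ergoregions of holes with different $g$ onto one another in such a way that the first factor never decreases, while the second grows at a controlled rate. This gives the growth law \eqref{eq:law}. From it follow the minimum spin \eqref{eq:amin}, the spin-resolved bound \eqref{eq:gstar}, and the uniform ceiling \eqref{eq:uniform}.

\section{Rotating NED black hole}
\label{sec:geometry}

We set $G=c=M=1$ and fix a spin $0<a<1$. In terms of
\begin{equation}
s=\sqrt{r^2+g^2},\qquad x=\sqrt s,\qquad h=\frac2s-1,
\end{equation}
the equatorial line element of the Ghosh--Walia metric \cite{GhoshWalia} is
\begin{equation}
d\ell^2=h\,(dt-a\,d\phi)^2-2a\,(dt-a\,d\phi)\,d\phi+r^2d\phi^2+\frac{r^2}{\Delta}\,dr^2,
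\qquad \Delta=a^2-hr^2 .
\label{eq:metric}
\end{equation}
Thus $g_{tt}=h$, the static limit lies at $s=2$, and
\begin{equation}
\varpi^2\equiv g_{\phi\phi}=s^2-g^2+a^2+\frac{2a^2}{s}.
\end{equation}
Nonextremal holes have $0\le g<\gm(a)$, where \cite{FLOP}
\begin{equation}
a=(2-s_e)\sqrt{s_e},\qquad \gm^2=s_e^2(s_e-1),\qquad 1<s_e<2 .
\label{eq:extremal}
\end{equation}
The first relation gives $s_e=\frac83\cos^2\!\big[\frac13\arccos(-a\sqrt{27/32})\big]$, which decreases with $a$. Below, a prime denotes $d/ds$.

\subsection{Keplerian orbits in the ergoregion}

Since $\partial_rh=-2r/s^3$, prograde circular geodesics obey $dt-a\,d\phi=x^3d\phi$. Their four-velocity and specific energy are
\begin{equation}
U=\frac{B\,\partial_t+\partial_\phi}{\sqrt Q},\qquad E=\frac{N}{\sqrt Q},
\label{eq:U}
\end{equation}
with
\begin{equation}
B=x^3+a,\qquad N=x^3-2x+a,\qquad Q=s^3-3s^2+2ax^3+g^2 .
\end{equation}
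Substitution gives $\Delta=N^2+hQ$. For $g=0$ these are the Kerr formulas of Ref.~\cite{BPT}.

At fixed $s$, the deformation enters Eq.~\eqref{eq:U} only as an additive constant in $Q$. We therefore write
\begin{equation}
Q=Y(s)-(\gm^2-g^2),\qquad Y(s)=s^3-3s^2+2ax^3+\gm^2 .
\end{equation}
The function $Y$ is independent of $g$, and Eq.~\eqref{eq:extremal} gives
\begin{equation}
Y'=3xN,\qquad N'=\frac{3s-2}{2x},\qquad Y(s_e)=N(s_e)=0 .
\label{eq:derivs}
\end{equation}
At $s=s_e$ one has $\Delta=hQ<0$, so the exterior of the hole lies in $s>s_e$. There $N>0$, and $Q$ increases through a single zero $s_{\rm ph}$, the prograde photon orbit. The timelike circular orbits of the ergoregion fill the interval $s_{\rm ph}<s<2$, on which $\Delta>0$. This interval is nonempty exactly when $Q(2)>0$.

With $Y_L\equiv Y(2)$, we define
\begin{equation}
m(a,g)\equiv\frac{Q(2)}{Y_L}=\frac{g^2+4\sqrt2\,a-4}{\gm^2+4\sqrt2\,a-4}.
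\label{eq:m}
\end{equation}
This parameter vanishes when the photon orbit crosses the static limit and tends to one at extremality.

\subsection{Bounds on the orbital functions}
\label{sec:bounds}

We shall need four properties of $\varpi$ and of the $g$-independent functions
\begin{equation}
K=\frac{Y}{N^2},\qquad n=\sqrt{\frac{Y}{Y_L}},\qquad y=1-n,\qquad b=\frac{a}{x^3}
\end{equation}
on the interval $s_e<s<2$. Since $N=x^3(b-h)$, we have $0<h<b<1$ there.

(i) By Eq.~\eqref{eq:derivs}, $dY/d(N^2)=3s/(3s-2)$, which decreases with $s$. Hence $Y$ is a concave function of $N^2$ that vanishes at the origin. It follows that $K$ decreases with $s$, and that
\begin{equation}
\frac{3s}{3s-2}\le K\le K_e\equiv\frac{3s_e}{3s_e-2}<3 .
\label{eq:K1}
\end{equation}

(ii) The function $(2+h)N^2-Y$ vanishes at $s_e$ and has derivative $2(1-b)N/x>0$. Therefore
\begin{equation}
K\le2+h .
\label{eq:K2}
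\end{equation}

(iii) The derivative $(\sqrt Y)'=3x/(2\sqrt K)$ increases with $s$, so $n$ is convex, with $n(s_e)=0$ and $n(2)=1$. Consequently $(2-s)/y$ decreases with $s$, and
\begin{equation}
2-s\le(2-s_e)\,y\le y .
\label{eq:chord}
\end{equation}

(iv) Equation~\eqref{eq:extremal} gives
\begin{equation}
Y_L=(2-s_e)\left(4\sqrt{2s_e}-s_e^2-s_e-2\right).
\label{eq:YL}
\end{equation}
Both factors are positive and decrease with $s_e$, and the second is below $4\sqrt2-4<2$. Moreover, $\varpi^2$ increases with $s$, decreases with $g$, and equals $4(2-s_e)$ at $(s_e,\gm)$. Thus
\begin{equation}
\varpi^2>4(2-s_e)>2Y_L .
\label{eq:varpi1}
\end{equation}
Finally, $N>0$ means $a^2/s>(2-s)^2$, so $s\,\partial_s\ln\varpi=(s^2-a^2/s)/\varpi^2<(s-1)/(2-s_e)$. Using Eq.~\eqref{eq:chord} and $(s-1)/s=(1-h)/2$, we obtain
\begin{equation}
h\,s\,\partial_s\ln\varpi\le\tfrac12\,y\,(1-h).
\label{eq:varpi2}
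\end{equation}

\section{Energy extraction via the Comisso--Asenjo process}
\label{sec:extraction}

We adopt the model of Refs.~\cite{CA,FLOP}. A relativistically hot test plasma follows prograde Keplerian orbits in an equatorial sheet. Reconnection ejects two opposite exhausts with Lorentz factor $\gamma=\sqrt{1+\sigma_0}$, at an angle $0\le\xi\le\pi/2$ to the azimuthal direction. Their energies at infinity per unit enthalpy are
\begin{equation}
\epsilon^\infty_\pm=\alpha\hat\gamma_K\left[(1+\beta^\phi\hat v_K)\gamma\pm(\beta^\phi+\hat v_K)\sqrt{\sigma_0}\cos\xi
-\frac{1}{4\hat\gamma_K^2\left(\gamma\pm\hat v_K\sqrt{\sigma_0}\cos\xi\right)}\right].
\label{eq:CA}
\end{equation}
Here $\alpha$ and $\beta^\phi$ are the lapse and orthonormal shift of the zero-angular-momentum observer (ZAMO), who measures the orbital speed $\hat v_K$ and Lorentz factor $\hat\gamma_K$. For upstream enthalpy density $w_0$ and inflow speed $U_{\rm in}$, the power is \cite{FLOP}
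\begin{equation}
P_{\rm extr}=2\pi w_0U_{\rm in}\,\I,\qquad
\I(a,g;\sigma_0,\xi)=\int(-\epsilon_-^\infty)\,\frac{\varpi\,r\,dr}{\sqrt\Delta}.
\label{eq:I}
\end{equation}
The integral covers the radii of the ergoregion at which the orbit is timelike, $\epsilon_-^\infty<0$ and $\epsilon_+^\infty>0$.

\subsection{Energy at infinity and the plasma factor}
\label{sec:R}

The first coefficient in Eq.~\eqref{eq:CA} is the orbital energy $E=\alpha\hat\gamma_K(1+\beta^\phi\hat v_K)$. We call the second $\Pi=\alpha\hat\gamma_K(\beta^\phi+\hat v_K)>0$. They satisfy
\begin{equation}
\Pi^2-E^2=g_{tt}=h,\qquad E-\hat v_K\Pi=\frac{\alpha}{\hat\gamma_K}=\frac1{U^t}.
\end{equation}
The first identity is familiar from Wald's bound \cite{Wald}, and its covariant version appears in Refs.~\cite{Wan1,Wan2}. It gives $\Pi=\sqrt{\Delta/Q}$. Introducing $e=1/E^2=Q/N^2$ and $\chi=N/B$, we find
\begin{equation}
u\equiv\frac E\Pi=\frac{1}{\sqrt{1+he}},\qquad v\equiv\hat v_K=u\,(1-e\chi).
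\label{eq:uv}
\end{equation}
As a check, at $a=0.9$ and $r=1.6$ this gives $\hat v_K=0.887$ for $g=0.1$ and $0.681$ for $g=0.4$, the values quoted in Ref.~\cite{Xu}. In terms of $b$,
\begin{equation}
\chi=\frac{b-h}{1+b},\qquad s^2\chi'=\frac{2-b}{(1+b)^2}>0 .
\label{eq:chi}
\end{equation}
Hence $\chi<a/(2\sqrt2+a)<1/3$. Since $e<K\le K_e<3$, we have $0<v<u<1$.

The plasma enters through
\begin{equation}
V=\cos\xi\,\sqrt{\frac{\sigma_0}{1+\sigma_0}},\qquad
\vartheta=\frac1{4\gamma^2}\le\frac{1-V^2}{4}\le\frac{1-V}{2}.
\label{eq:V}
\end{equation}
Equation~\eqref{eq:CA} becomes $\epsilon^\infty_\pm=\gamma\Pi\,[u\pm V-\vartheta(u-v)/(1\pm Vv)]$. The co-rotating energy is always positive. The counter-rotating one factorizes as
\begin{equation}
-\epsilon_-^\infty=\gamma\,\Pi\,(1-u)\,R,\qquad
R=\frac{1}{1-u}\left[V-u+\vartheta\,\frac{u-v}{1-Vv}\right].
\label{eq:R}
\end{equation}
The extraction window is therefore the set where the plasma factor $R$ is positive. Equation~\eqref{eq:V} shows that $R\le1$, and $R\to1$ for $\xi=0$ and $\sigma_0\to\infty$.

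By Eq.~\eqref{eq:uv}, at fixed spin and plasma state $R$ depends on $(r,g)$ only through $(s,e)$. We now show that
\begin{equation}
\partial_eR\ge0,\qquad \partial_sR\le0\qquad\text{for } s_e<s<2,\quad 0<e<K_e .
\label{eq:Rmono}
\end{equation}
The derivatives with respect to $u$ and $v$ are
\begin{equation}
(1-u)^2R_u=-(1-V)+\vartheta\,\frac{1-v}{1-Vv},\qquad
(1-u)^2R_v=-\vartheta\,\frac{(1-u)(1-Vu)}{(1-Vv)^2}.
\end{equation}
Both fractions lie in $(0,1]$, and $1-V\ge2\vartheta$. Hence $R_u\le R_v\le0$. Writing
\begin{equation}
dR=(R_u-R_v)\,du+R_v\,d(u+v),
\end{equation}
we see that it suffices to show that $u$ and $u+v$ decrease with $e$ and increase with $s$.

Three of these four statements are immediate from Eq.~\eqref{eq:uv}. For the fourth, $\partial_su=u^3e/s^2$ and Eq.~\eqref{eq:chi} give
\begin{equation}
\partial_s(u+v)=\frac{u^3e}{s^2(1+b)^2}\Big\{(b-h)\big[5+2b-e(1+b)\big]+h\big[5+2b-e(2-b)\big]\Big\}.
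\end{equation}
The first square bracket exceeds $2-b>0$. The second is positive if $e\le5/2$. If $e>5/2$, then $K_e>5/2$, so $s_e<10/9$ and $a>0.9$. In that case $b>a/(2\sqrt2)>1/5$, and the second bracket exceeds $5b-1>0$. This proves Eq.~\eqref{eq:Rmono}.

\subsection{Growth law for the extracted power}
\label{sec:law}

Assume $m>0$. We label the orbits by a variable $\tau$, defined through
\begin{equation}
Y=(\gm^2-g^2)\cosh^2\tau,\qquad Q=(\gm^2-g^2)\sinh^2\tau .
\end{equation}
The photon orbit is at $\tau=0$, and the static limit is at $\tau=T\equiv\artanh\sqrt m$. With $C=\cosh T$, $D=\cosh\tau$ and $\mu=\tanh^2\tau$, one has
\begin{equation}
n=\frac DC,\qquad e=K\mu,\qquad ds=\frac{2\sqrt{YQ}}{3xN}\,d\tau .
\end{equation}
Setting $\tau=\lambda T$ and using $r\,dr=s\,ds$, we bring Eq.~\eqref{eq:I} to the form
\begin{equation}
\I=\frac23\,\gamma\,T\int_0^1R_+\,H\,d\lambda,\qquad H=(1-u)\,\varpi\,x\sqrt K,
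\label{eq:Ilambda}
\end{equation}
where $R_+=\max(R,0)$. The factor $H$ is purely geometric.

At fixed spin, increasing $g$ is the same as increasing $T$. We compare different holes at equal $\lambda\in(0,1)$, and denote $d/dT$ at fixed $\lambda$ by a dot. All rates will be measured against
\begin{equation}
\rho\equiv\frac{\dot m}{m}=\frac{2}{\sinh T\cosh T}.
\end{equation}
Our aim is to show that $\dot R\ge0$ and $\dot H/H\ge2\rho$.

\paragraph*{Motion of the comparison point.}
Convexity gives $\sinh\tau\le\lambda\sinh T$, so
\begin{equation}
\frac{\dot\mu}{\mu}=\frac{2\lambda}{\sinh\tau\cosh\tau}\ge\frac\rho n .
\label{eq:mudot}
\end{equation}
Next, write
\begin{equation}
y=\frac{C-1}{C}\left[1-\frac{\sinh^2(\lambda T/2)}{\sinh^2(T/2)}\right].
\end{equation}
The square bracket increases with $T$, because $z\coth z$ is an increasing function of $z>0$. The prefactor has logarithmic derivative $\rho(1+C)/2$. Hence $y$ increases and $s$ decreases. By property (iii), $(2-s)/y$ then increases as well, so
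\begin{equation}
S\equiv-\frac{\dot s}{2-s}\ge\frac{\dot y}{y}\ge\rho\,\frac{1+C}{2}.
\label{eq:S}
\end{equation}
Property (i) gives $\dot K\ge0$, and therefore $\dot e>0$. Equation~\eqref{eq:Rmono} now yields $\dot R\ge0$.

\paragraph*{Rate of change of the geometric factor.}
We have $\dot s/s=-hS$, $\dot h/h=(1+h)S$ and $d(g^2)/dT=\rho\,mY_L$. Equation~\eqref{eq:uv} gives
\begin{equation}
\frac{d\ln(1-u)}{d\ln(he)}=k\equiv\frac{u(1+u)}{2}.
\end{equation}
Dropping the nonnegative terms proportional to $\dot K$, we find
\begin{equation}
\frac{\dot H}{H}\ge k\left[(1+h)S+\frac{\dot\mu}{\mu}\right]-hS\left(\frac12+s\,\partial_s\ln\varpi\right)-\frac{\rho\,mY_L}{2\varpi^2}.
\end{equation}
Equations~\eqref{eq:varpi1}, \eqref{eq:varpi2} and \eqref{eq:mudot} turn this into
\begin{equation}
\frac{\dot H}{H}\ge WS+\rho\left(\frac kn-\frac m4\right),\qquad
W\equiv k(1+h)-\frac y2-\frac{nh}{2}.
\label{eq:Hdot}
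\end{equation}

\paragraph*{Lower bounds on $k$ and $W$.}
Let $\eta=1-s/2$, so that $1+h=1/(1-\eta)$, and let $\zeta=n/D^2\in(0,1)$. Equation~\eqref{eq:chord} gives $\eta\le y/2$. Hence $n\le1-2\eta$ and $nh\le\eta$.

By Eq.~\eqref{eq:K2}, $u\ge[1+\mu h(2+h)]^{-1/2}$. The right-hand side is convex in $\mu$ and equals $1-\eta$ at $\mu=1$. Its tangent at that point, with $1-\mu=1/D^2$, gives
\begin{equation}
u\ge1-\eta+\frac{\eta}{D^2}(1-\eta)\left(1-\frac\eta2\right)\ge1-\eta(1-\zeta).
\label{eq:ubound}
\end{equation}
The last step uses $(1-\eta)(1-\eta/2)\ge1-2\eta\ge n$. Since $k\ge1-\frac32(1-u)$, we obtain $k\ge1-\frac34y(1-\zeta)$, that is,
\begin{equation}
\frac kn\ge1+\frac{y}{4n}+\frac{3y}{4D^2}.
\label{eq:kbound}
\end{equation}
Equation~\eqref{eq:ubound} also gives
\begin{equation}
k(1+h)=\frac{u}{1-\eta}\,\frac{1+u}{2}\ge(1+\eta\zeta)\left[1-\frac\eta2(1-\zeta)\right]\ge1+\eta\zeta-\frac\eta2,
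\end{equation}
because $(1-\zeta)(1+\eta\zeta)\le1$. Therefore
\begin{equation}
W\ge1-\frac y2-\eta(1-\zeta)\ge n+\frac{y\zeta}{2}=n\left(1+\frac{y}{2D^2}\right)>0 .
\label{eq:Wbound}
\end{equation}

\paragraph*{The growth law.}
We insert Eqs.~\eqref{eq:S}, \eqref{eq:kbound} and \eqref{eq:Wbound} into Eq.~\eqref{eq:Hdot}. With $nC=D$ and $m=\mu+y(1+n)/D^2$, the result is
\begin{equation}
\frac{\dot H}{\rho H}-2\ge\left(\frac{D-1}{2}-\frac\mu4\right)+y\left(\frac1{4n}-\frac12+\frac{D+2}{4D^2}\right).
\end{equation}
The first parenthesis is nonnegative, since $\mu=(D-1)(D+1)/D^2\le2(D-1)$. The second is at least $(2-D)(D+1)/(4D^2)$, since $n\le1$, so it is nonnegative for $D\le2$. For $D>2$, the first parenthesis exceeds $1/4$ and the second exceeds $-1/4$. In both cases $\dot H/H\ge2\rho$.

Thus $R_+$ and $H/m^2$ are both nonnegative and nondecreasing in $T$, for every $\lambda$. Equation~\eqref{eq:Ilambda} gives our main result. For every $0<a<1$, $\sigma_0>0$ and $\xi$, and on the whole range $0<m<1$,
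\begin{equation}
\boxed{\ \frac{\I(a,g;\sigma_0,\xi)}{\Phi(m)}\ \text{ is nondecreasing in } g,\qquad \Phi(m)\equiv m^2\artanh\sqrt m\ }
\label{eq:law}
\end{equation}
with $m$ given by Eq.~\eqref{eq:m}.

\subsection{Extraction domain, power ceiling and minimum spin}
\label{sec:domain}

For $m\le0$ the ergoregion contains no timelike circular orbit. For $m>0$, a sufficiently magnetized azimuthal exhaust has $R>0$. A hole can therefore be tapped by some plasma state if and only if
\begin{equation}
4-4\sqrt2\,a<g^2<\gm^2(a).
\label{eq:domain}
\end{equation}
At $g=0$ this is the condition $a>1/\sqrt2$ of Ref.~\cite{CA}. Under the shadow ceiling $g\le1.26$ it requires $a>0.426$. For a given plasma state, Eq.~\eqref{eq:law} shows that the values of $g$ with $\I>0$, if there are any, form a single interval ending at $\gm$.

Now let $g\to\gm$, so that $T\to\infty$. At each $\lambda\in(0,1)$ we have $n\to0$ and $\mu\to1$. Hence $s\to s_e$, $e\to K_e$, $\chi\to0$ and $\varpi^2\to4(2-s_e)$. Both $u$ and $v$ tend to
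\begin{equation}
u_e=\tfrac12\sqrt{3s_e-2}.
\end{equation}
The integrand of Eq.~\eqref{eq:Ilambda} is bounded, so dominated convergence gives
\begin{equation}
\lim_{g\to\gm}\frac{\I}{\Phi(m)}=\Lambda\equiv\frac{2}{\sqrt3}\,s_e\sqrt{2-s_e}\,\sqrt{1+\sigma_0}\left(\frac{V}{u_e}-1\right)_+ .
\label{eq:Lambda}
\end{equation}
By the growth law, this limit is approached from below. Throughout the domain \eqref{eq:domain} we thus have
\begin{equation}
P_{\rm extr}\le2\pi w_0U_{\rm in}\,\Lambda\,\Phi(m).
\label{eq:ceiling}
\end{equation}
If $\Lambda=0$, the power vanishes for every $g$. If $\Lambda>0$, it is positive near $\gm$ and diverges logarithmically there. The divergence comes from the growing proper length of the near-extremal throat, known for Kerr from Ref.~\cite{BPT}.

A given plasma state therefore extracts energy from some hole of spin $a$ if and only if $V>u_e$, or $s_e<(2+4V^2)/3$. By Eq.~\eqref{eq:extremal}, this is equivalent to
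\begin{equation}
V>\frac12\qquad\text{and}\qquad a>a_{\min}=\frac43\,(1-V^2)\sqrt{\frac{2+4V^2}{3}} .
\label{eq:amin}
\end{equation}
This criterion is exact, with the pressure term included. For $\xi=0$ its first condition reads $\sigma_0>1/3$, so no value of $g$ lowers the extremal Kerr threshold of Ref.~\cite{CA}.

The spin threshold, in contrast, can be lowered considerably. For $\sigma_0=100$ and $\xi=\pi/12$, Ref.~\cite{Xu} reports minimum spins $0.853$ and $0.833$ at $g=0.1$ and $0.3$. Equation~\eqref{eq:amin} shows that the infimum over all charges is $0.140$. It is approached at $g\simeq1.80$, which is above the shadow ceiling.

\subsection{Plasma-independent bound on the NED parameter}
\label{sec:bound}

Following Ref.~\cite{FLOP}, we compare with Kerr at equal spin and equal plasma state:
\begin{equation}
\Delta_P=\left|\frac{P_{\rm extr}(a,g)}{P_{\rm extr}(a,0)}-1\right|,\qquad
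g_\delta(a\mid\sigma_0,\xi)=\sup\{g<\gm:\ \Delta_P\le\delta\}.
\end{equation}
The definition requires $P_{\rm extr}(a,0)>0$. Hence $a>1/\sqrt2$ and $m_0\equiv m(a,0)>0$. By Eq.~\eqref{eq:law}, $\Delta_P$ increases strictly with $g$ and obeys
\begin{equation}
1+\Delta_P\ge\frac{\Phi(m)}{\Phi(m_0)} .
\label{eq:ratio}
\end{equation}
The tolerated deformations therefore form the single interval $[0,g_\delta]$. For every plasma state,
\begin{equation}
\boxed{\ g_\delta(a\mid\sigma_0,\xi)\le g_\delta^*(a)\equiv\sqrt{Y_L\left\{\Phi^{-1}\big[(1+\delta)\Phi(m_0)\big]-m_0\right\}}\ }
\label{eq:gstar}
\end{equation}
where $Y_L=\gm^2+4\sqrt2a-4$. Since $\Phi$ diverges at $m=1$, this bound is strictly below the horizon ceiling $\gm(a)$ for every finite tolerance. Table~\ref{tab:bound} gives representative values.

\begin{table}[t]
\caption{\textbf{Plasma-independent bound for $\delta=0.3$.} The last row evaluates Eq.~\eqref{eq:gstar} and is rounded upward.}
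\label{tab:bound}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$a/M$ & 0.75 & 0.80 & 0.90 & 0.95 & 0.99\\ \hline
$m_0$ & 0.2705 & 0.5117 & 0.8277 & 0.9277 & 0.9875\\
$\gm/M$ & 0.809 & 0.708 & 0.477 & 0.327 & 0.142\\
$g^*_\delta/M$ & 0.160 & 0.226 & 0.273 & 0.240 & 0.127
\end{tabular}
\end{ruledtabular}
\end{table}

The spin can be eliminated as well. Appendix~\ref{app:rate} proves that $d\ln\Phi/d(g^2)\ge3$. Restoring $M$, we obtain
\begin{equation}
\boxed{\ \frac{P_{\rm extr}(a,g)}{P_{\rm extr}(a,0)}\ge\exp\left(\frac{3g^2}{M^2}\right),\qquad
\frac{g_\delta}{M}\le\sqrt{\frac{\ln(1+\delta)}{3}}\ }
\label{eq:uniform}
\end{equation}
For $\delta=0.1$, $0.3$ and $1.2$, the ceiling on $g/M$ is below $0.179$, $0.296$ and $0.513$, respectively. The last two tolerances are those used in Ref.~\cite{FLOP}.

The bound \eqref{eq:gstar} is saturated at both ends of the spin range, in the sense that $\Delta_P\to\delta$ at $g=g^*_\delta$. To see this, it suffices to show that $\I/(\gamma\Phi)$ has the same positive limit at $g=0$ and at $g=g^*_\delta$.

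At the upper end, fix any plasma state with $V>1/2$ and let $a\to1$. Then $m\ge m_0\to1$ and $s_e\to1$. The argument leading to Eq.~\eqref{eq:Lambda} applies to both values of $g$, with $K\to3$ by Eq.~\eqref{eq:K1}. The common limit is $2(2V-1)/\sqrt3$.

At the lower end, take $\xi=0$ and $\sigma_0\to\infty$, so that $R_+\to1$, and then let $a\to1/\sqrt2$. Now $g^*_\delta\to0$, and $m\to0$ for both values of $g$. Uniformly in $\lambda$, we have $s\to2$ and
\begin{equation}
\mu\simeq\lambda^2m,\qquad y\simeq\tfrac12(1-\lambda^2)\,m,\qquad h\simeq\frac{y}{2n'(2)},\qquad 1-u\simeq\tfrac12hK\mu .
\end{equation}
Thus $H/m^2$ tends to the same positive multiple of $\lambda^2(1-\lambda^2)$ in both cases.

\subsection{Inhomogeneous sheets and escape of the outflow}

Reference~\cite{FLOP} takes the plasma parameters to be constant across the sheet. The growth law does not need this assumption. Let $w_0U_{\rm in}$, $\sigma_0$ and $\cos\xi$ be arbitrary nonincreasing functions of $r$, the same for all $g$. Along the comparison of Sec.~\ref{sec:law}, $r^2=s^2-g^2$ decreases, so none of the three decreases.

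It remains to check that $\gamma R_+$ is nondecreasing in $\sigma_0$ and in $\cos\xi$ at fixed $(u,v)$. Write
\begin{equation}
G\equiv\gamma(1-u)R=\sqrt{\sigma_0}\cos\xi-\gamma u+q,\qquad
q=\frac{u-v}{4\left(\gamma-v\sqrt{\sigma_0}\cos\xi\right)}\le\frac{u}{4\gamma}.
\end{equation}
This expression increases with $\cos\xi$. Since $2\sigma_0\partial_{\sigma_0}\gamma=\gamma-1/\gamma$, we also have $2\sigma_0\partial_{\sigma_0}q\ge-q$, and so
\begin{equation}
2\sigma_0\,\partial_{\sigma_0}G\ge G+\frac u\gamma-2q>G .
\end{equation}
Hence $G/\sqrt{\sigma_0}$ increases with $\sigma_0$, and $G_+$ cannot decrease.

It follows that $P_{\rm extr}/\Phi$ is nondecreasing in $g$ for all such profiles. By linearity, the same holds for any $g$-independent statistical mixture of them. Equations~\eqref{eq:ratio}--\eqref{eq:uniform} are unchanged in both cases.

YuChih and Shen \cite{YuChih} have stressed that the accelerated exhaust must also reach infinity, and found that this is restrictive for plunging plasma. Appendix~\ref{app:escape} shows that in a Keplerian sheet, escape is automatic throughout the extraction window whenever that exhaust is launched azimuthally or outward. For these orientations, counting only escaping outflows changes none of our results.

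\section{Conclusions and outlook}

The Comisso--Asenjo power of a Ghosh--Walia black hole grows with the NED parameter at least as fast as $m^2\artanh\sqrt m$, for every magnetization and launch angle. This settles the monotonicity of the discrepancy introduced in Ref.~\cite{FLOP}, and bounds the whole family of curves $g_\delta(a\mid\sigma_0,\xi)$ by one explicit curve $g^*_\delta(a)$. A $30\%$ tolerance implies $g/M<0.296$ at every spin for which the test is defined, less than a quarter of the shadow ceiling $1.26$. The same law gives the power ceiling \eqref{eq:ceiling} and the exact minimum spin \eqref{eq:amin}.

Three qualifications apply. First, $g^*_\delta$ is an envelope over plasma states. If the state is known, direct integration gives a value at least as small, and we have shown saturation only at the two ends of the spin range. Second, as in Ref.~\cite{FLOP}, $\delta$ is an assumed tolerance relative to a Kerr prediction at the same spin and plasma state. An observational limit requires calibrating that prediction and separating reconnection from other sources of power. Third, the sheet is Keplerian down to the photon orbit, as in Refs.~\cite{CA,FLOP}, so it includes unstable orbits. Plunging flows \cite{Chen,Xu} and magnetically guided inflows \cite{Wan2} are not covered.

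A growth law for those flows is the natural next step. It would also be useful to know which other deformed metrics admit the comparison of Sec.~\ref{sec:law}, since each would acquire a bound independent of the plasma state.

\appendix

\section{Uniform lower bound on the growth rate}
\label{app:rate}

From Eq.~\eqref{eq:m} and $\Phi=m^2T$,
\begin{equation}
\frac{d\ln\Phi}{d(g^2)}=\frac{p}{mY_L},\qquad p=2+\frac{\sinh T\cosh T}{2T}.
\end{equation}
Lazarevi\'c's inequality, $(\sinh T/T)^3>\cosh T$ for $T>0$ \cite{Mitrinovic}, gives
\begin{equation}
p>p_0(m)\equiv2+\tfrac12(1-m)^{-2/3}.
\end{equation}
The convex function $p_0-4.3\,m$ has its minimum at $1-m=12.9^{-3/5}$, where it equals $10.75\times12.9^{-3/5}-2.3>0.017$. Hence $p>4.3\,m$.

Suppose that $p<3mY_L$ for some $(a,g)$. We use $1-m\le\gm^2/Y_L$, and the fact that $Y_L$ in Eq.~\eqref{eq:YL} decreases with $s_e$.

First, $Y_L>4.3/3>1.43$. Since $Y_L<1.42$ at $s_e=1.12$, we get $s_e<1.12$. Then $\gm^2<0.151$ and $1-m<0.106$.

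On this range $p_0>4.7\,m$, because $p_0(0.894)>4.23>4.7\times0.894$ and $dp_0/dm>14$. Thus $Y_L>4.7/3>1.56$. Since $Y_L<1.55$ at $s_e=1.06$, we get $s_e<1.06$. Then $\gm^2<0.068$ and $1-m<0.044$.

On this last range $p_0>6$, whereas $3mY_L<6$ because $Y_L<2$. This contradiction proves $d\ln\Phi/d(g^2)\ge3$.

\section{Escape of the co-rotating exhaust}
\label{app:escape}

As in Refs.~\cite{Chen,YuChih}, we let the exhaust follow a geodesic after it leaves the layer. Its specific energy is $\mathcal E=\gamma(E+V\Pi)$. In the extraction window, Eq.~\eqref{eq:R} and $(u-v)/(1-Vv)\le u$ give $V>(1-\vartheta)u>3u/4$. Since $E^2=1/e>1/3$,
\begin{equation}
\mathcal E>\frac74\,E>\frac{7}{4\sqrt3}>1 .
\end{equation}

Let $\mathcal L$ be the specific angular momentum and $X=\mathcal L-a\mathcal E$. For the metric \eqref{eq:metric}, the radial four-velocity $U_+^r$ of the exhaust obeys
\begin{equation}
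r^2(U_+^r)^2=\mathcal R(s)\equiv(\mathcal E^2+h)\,r^2+hX^2-2a\mathcal EX-a^2,
\end{equation}
so that
\begin{equation}
\tfrac12s^2\,\mathcal R'=(\mathcal E^2-1)s^3+s^2+g^2-X^2 .
\label{eq:Rprime}
\end{equation}
The right-hand side increases with $s$, because $\mathcal E>1$.

At the launch point the exhaust has Lorentz factor $\gamma$ relative to $U$. Equation~\eqref{eq:U} then gives $B\mathcal E-\mathcal L=\gamma\sqrt Q$, or $X=x^3\mathcal E-\gamma\sqrt Q$. Using $2x^3N-Q=s^3-s^2-g^2$, the value of Eq.~\eqref{eq:Rprime} at that point is
\begin{equation}
\sigma_0\,(s^3-s^2-g^2)+2\gamma^2Vx^3\sqrt\Delta .
\end{equation}
This is positive, since $s^2(s-1)>\gm^2>g^2$. Hence $\mathcal R$ increases strictly from the launch point outward. An exhaust with $U_+^r\ge0$ at launch therefore moves outward, meets no further turning point, and reaches infinity.

\begin{thebibliography}{99}

\bibitem{EHT2019} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{875}, L1 (2019).

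\bibitem{EHT2022} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{930}, L17 (2022).

\bibitem{BornInfeld} M. Born and L. Infeld, Proc. R. Soc. Lond. A \textbf{144}, 425 (1934).

\bibitem{ABG} E. Ay\'on-Beato and A. Garc\'ia, Phys. Lett. B \textbf{493}, 149 (2000).

\bibitem{GhoshWalia} S. G. Ghosh and R. K. Walia, Ann. Phys. \textbf{434}, 168619 (2021), arXiv:2109.13031.

\bibitem{Penrose} R. Penrose, Riv. Nuovo Cim. \textbf{1}, 252 (1969).

\bibitem{BPT} J. M. Bardeen, W. H. Press, and S. A. Teukolsky, Astrophys. J. \textbf{178}, 347 (1972).

\bibitem{Wald} R. M. Wald, Astrophys. J. \textbf{191}, 231 (1974).

\bibitem{BZ} R. D. Blandford and R. L. Znajek, Mon. Not. R. Astron. Soc. \textbf{179}, 433 (1977).

\bibitem{KoideArai} S. Koide and K. Arai, Astrophys. J. \textbf{682}, 1124 (2008), arXiv:0805.0044.

\bibitem{CA} L. Comisso and F. A. Asenjo, Phys. Rev. D \textbf{103}, 023014 (2021), arXiv:2012.00879.

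\bibitem{Chen} B. Chen, Y. Hou, J. Li, and Y. Shen, Phys. Rev. D \textbf{110}, 063003 (2024), arXiv:2405.11488.

\bibitem{Shen} Y. Shen, H.-Y. YuChih, and B. Chen, Phys. Rev. D \textbf{110}, 123010 (2024), arXiv:2409.07345.

\bibitem{Camilloni} F. Camilloni and L. Rezzolla, Astrophys. J. Lett. \textbf{982}, L31 (2025), arXiv:2411.04184.

\bibitem{Wan1} Q. Wan, Y. Hou, Y. Song, J.-Z. Xia, Y. Mizuno, and B. Chen, ``An electromagnetic ergoregion limits the reconnection-driven Penrose process,'' arXiv:2611.33995.

\bibitem{BenAchour} J. Ben Achour and I. El Mellah, ``Energy extraction via magnetic reconnection in slowly spinning Kerr black holes: The role of the magnetosphere,'' arXiv:2611.41254.

\bibitem{Wan2} Q. Wan, Y. Hou, P.-C. Li, and B. Chen, ``Reconnection-driven Penrose process in Kerr magnetospheres: High-magnetization limit and maximum power,'' arXiv:2612.33518.

\bibitem{YuChih} H.-Y. YuChih and Y. Shen, ``Destinies of plasmoids formed from the magnetic reconnection occurring within the ergo region of a rotating black hole,'' arXiv:2610.25097.

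\bibitem{FLOP} M. Figliolia, G. Lambiase, A. \"Ovg\"un, and R. C. Pantig, ``Energy extraction from NED-deformed rotating black holes via the Comisso--Asenjo reconnection process,'' JCAP \textbf{10} (2026) 043, arXiv:2605.26369.

\bibitem{Xu} W. J. Xu, J. G. He, Q. Q. Jiang, and X. G. Lan, ``Energy extraction via magnetic reconnection from a Ghosh--Kumar black hole with circular orbits and plunging plasma,'' arXiv:2612.13089.

\bibitem{Mitrinovic} D. S. Mitrinovi\'c, \emph{Analytic Inequalities} (Springer, Berlin, 1970).

\end{thebibliography}

\end{document}
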